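# Periodically driven cold atoms: how fast the phase can be erased

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cold atoms keep a record of the phase at which a periodic drive was started. After a sudden start, this record shifts the momentum of trapped atoms and the phase of super-Bloch oscillations. We allow an arbitrary switch-on and ask how quickly the record can be erased by an envelope that does not depend on the phase. We construct an increasing ramp of $N$ cycles which cancels the phase-dependent kick of every drive that is a polynomial of degree $N$ in its amplitude, whatever the waveform. We prove that no shorter ramp does so. For a resonantly shaken lattice the analysis is exact: the smallest worst-case residue attainable in $N$ cycles is $\exp[-(1+o(1))N\ln N]$, and our ramp attains this rate. For interacting atoms we show that a fixed number of cycles removes the phase through any prescribed order in $1/\omega$.

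## 1. Introduction

Shaking an optical lattice gives coherent control of tunnelling [1]. Several experiments have shown that the outcome also depends on the phase $\phi$ of a drive $\sin(\omega t+\phi)$ started at $t=0$. This is seen in directed motion and super-Bloch oscillations (SBOs) [2,3], in amplitude-modulated lattices [4], and in the sloshing of a trapped condensate [5].

Kudo and Monteiro [6,7] compared these cases. In a trap, the phase produces the position-dependent momentum shift of Ridinger and Davidson [8]. In a lattice with force $F_0+F\sin(\omega t+\phi)$ and $F_0=(n+\delta)\omega$, the effective dispersion acquires the phase

$$\Phi=F_\omega\cos\phi-n(\phi+\pi/2),\qquad F_\omega=F/\omega . \tag{1}$$

(We set $\hbar$ and the lattice constant to one.) Creffield and Sols [9] also obtained this phase. These results require a switch-on much faster than the period $T=2\pi/\omega$, and slower ramps were explicitly left aside in [6].

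Goldman and Dalibard [10] later described the initial shift by a kick operator. They noted that a slow launch erases it, in a time that depends on the driving scheme. Slow ramps have since been treated by expansions in the ramp speed [11–13]. Counterdiabatic driving [14] works in finite time, but adds control terms adapted to the system. Input shaping [15] cancels a *linear* response in finite time, but the response to strong shaking is nonlinear in the amplitude. To our knowledge, the least time needed to erase the phase has not been determined.

Here we determine it, for a known driving frequency. We define the phase memory $M(\phi)$ of an arbitrary ramp and establish three results.

1. The shortest ramp giving $M\equiv0$ for all drives of degree $N$ in the amplitude lasts exactly $N$ cycles. We give one explicitly.
2. In a resonantly shaken lattice, the best worst-case memory after $N$ cycles is $\exp[-(1+o(1))N\ln N]$. Stretching a fixed envelope cannot give even exponential decay, already for quadratic drives.
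3. With interactions and detuning, the phase can be removed through any order in $1/\omega$ in a number of cycles independent of $\omega$.

The ramp is built from the zeros of the Euler–Frobenius polynomials. These polynomials and their Fourier expansion are classical [16,17]. Janson [17] used the expansion to compute cumulants of rounded sums of uniform variables, which corresponds to the power-sum identities below. We rederive what we need. The new ingredients are the use of the zeros as a switch-on protocol, the error bound and the matching lower bounds. The first result is similar in spirit to Uhrig's decoupling sequence [18], which gains one order per pulse.

We treat traps first, then lattices with homogeneous forces, and finally interacting systems.

## 2. Inhomogeneous systems: switching on a driven trap

Consider a Hamiltonian $H(a,\theta)$ with amplitude $a$, which is $2\pi$-periodic in $\theta=\omega t+\phi$. An example is $p^2/2m+V(x;a,\theta)$. The formulae for $M$ below are linear in $H$. They apply to each matrix element, or at each point of phase space, provided this is continuous in $a$ and bounded.

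A *ramp* is a bounded measurable function $a(t)$, independent of $\phi$, with $a=0$ for $t<0$ and $a=1$ for $t>\tau$. It is an $N$-cycle ramp if $\tau\le NT$.

Let $\bar H(a)$ be the average over $\theta$. Let $K(a,\theta)$ be the solution of $\omega\,\partial_\theta K=H-\bar H$ with zero average. For $t\ge\tau$ we define the *memory* $M$ by

$$\int_0^tH\,dt'=\int_0^t\bar H(a(t'))\,dt'+K(1,\omega t+\phi)-K(0,\phi)-M(\phi). \tag{2}$$

It does not depend on $t$, and its average over $\phi$ is zero. At fixed $N$, the first term of the Dyson series gives

$$U(\tau,0)=e^{-iK(1,\omega\tau+\phi)}\Big[1-i\int_0^\tau\bar H\,dt+iM(\phi)+O(T^2)\Big]e^{iK(0,\phi)}. \tag{3}$$

The outer factors are the micromotion. Thus $M$ is the leading phase-dependent kick to the slow motion, and in a trap it shifts the momentum by $\partial_xM$. For a sudden start of $V(x)\sin\theta$ we get $M=-V\cos\phi/\omega$, which is the shift discussed in [6,8], up to sign convention. For a continuous increasing ramp, the chain rule gives

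$$M(\phi)=\int\partial_aK(a(t),\omega t+\phi)\,da(t). \tag{4}$$

*Reduction to one cycle.* For an $N$-cycle ramp put $a_j(\beta)=a((j+\beta)T)$, with $0\le\beta\le1$. For a function $f(a)$ define

$$S_f(\beta)=\sum_{j=0}^{N-1}f(a_j(\beta))-\beta\,[f(1)-f(0)],\qquad \Delta_f=S_f-\int_0^1S_f\,d\beta . \tag{5}$$

We write $S_l,\Delta_l$ when $f=a^l$. Integration by parts gives $K(a,\phi)=T\int_0^1\beta\,(H-\bar H)(a,2\pi\beta+\phi)\,d\beta$. Insert this in (2) at $t=NT$. The mean of $S_f$ drops out because $H-\bar H$ has zero average, and $\bar H$ then drops out because $\Delta_f$ has zero average. Hence

$$M(\phi)=-T\int_0^1\Delta_{H(\cdot,\,2\pi\beta+\phi)}(\beta)\,d\beta . \tag{6}$$

We say that a ramp has *degree* $D$ if $M\equiv0$ for every $H$ that is a polynomial of degree at most $D$ in $a$. By (6), this holds exactly when $\Delta_1=\dots=\Delta_D=0$ almost everywhere.

The usual ramps do poorly. A linear ramp over $N$ cycles has $\Delta_1=0$, but $\Delta_2=(\beta^2-\beta+\frac16)/N$.

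More generally, take $a=\sigma(t/NT)$ with a fixed continuous increasing shape $\sigma$. For $H=f(a)e^{i\theta}$, (4) gives $\omega|M|=|\int_0^1e^{2\pi iNu}\,df(\sigma(u))|$. Suppose this decayed exponentially in $N$ for both $f=a$ and $f=a^2$. Then $\sigma'$ and $\sigma\sigma'$ would extend to analytic functions of period one. The continuation of $\sigma$ would obey $\sigma(u+1)=\sigma(u)+1$, so periodicity of $\sigma\sigma'$ would force $\sigma'=0$. This is impossible, so the shape must change with $N$.

*Construction of the ramp.* Define monic polynomials in $w$ by $P_0=1$ and

$$kP_k(w,\beta)=(w-\beta)P_{k-1}+w(w-1)\,\partial_wP_{k-1}. \tag{7}$$

After the substitution $w\mapsto1-1/w$ and normalization, these are the Euler–Frobenius polynomials of [17]. With $\mu=w^\beta(1-w)^{1-\beta}$, the recurrence reads

$$k\,\mu P_k=w(w-1)\,\partial_w(\mu P_{k-1}).$$

For $0<\beta<1$, Rolle's theorem shows inductively that $P_N$ has $N$ simple zeros $0<a_0<\dots<a_{N-1}<1$, separated by those of $P_{N-1}$.

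Since $P_N=[\,w-\beta+w(w-1)\partial_w]^N1/N!$, we have $\partial_\beta P_N=-P_{N-1}$. By interlacing,

$$\frac{da_j}{d\beta}=\frac{P_{N-1}(a_j,\beta)}{\partial_wP_N(a_j,\beta)}>0 .$$

The recurrence for $\mu P_k$ does not contain $\beta$. So the identity $(w-1)P_N(w,0)=wP_N(w,1)$, which is clear for $N=1$, holds for all $N\ge1$. Comparing ordered zeros gives $a_0(0)=0$, $a_j(1)=a_{j+1}(0)$ and $a_{N-1}(1)=1$.

The zeros therefore join into a continuous, strictly increasing $N$-cycle ramp,

$$A_N((j+\beta)T)=a_j(\beta). \tag{8}$$

The ramp $A_1$ is linear. The ramp $A_2$ equals $\frac14[1+2\beta\mp\sqrt{1+4\beta-4\beta^2}\,]$ in its first and second cycles.

*Its memory.* For complex $w\notin[0,1]$ set $s=\ln(1-1/w)$, so that $\partial_s=w(w-1)\partial_w$. By (7), the functions $y_k=we^{(1-\beta)s}P_k$ satisfy $ky_k=\partial_sy_{k-1}$. As a function of $\beta\in[0,1]$, $y_0=e^{(1-\beta)s}/(1-e^s)$ has Fourier coefficients $-1/(s+2\pi im)$. Differentiating $N$ times in $s$ gives

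$$\prod_j\Big(1-\frac{a_j}{w}\Big)=\frac{e^{(\beta-1)s}}{(-ws)^{N+1}}\,(1+R),\qquad R=\sum_{m\ne0}\Big(\frac{s}{s+2\pi im}\Big)^{N+1}e^{2\pi im\beta}. \tag{9}$$

Let $|w-\frac12|=\rho\ge1$. Then $|s|\le2\,\mathrm{artanh}(1/2\rho)\le(\ln3)/\rho$, and so $|s/(s+2\pi im)|\le1/(4\rho|m|)$. It follows that $|R|\le\frac{\pi^2}{3}(4\rho)^{-N-1}<0.21$, and that $|\ln(1+R)|\le4(4\rho)^{-N-1}$.

We may therefore take the logarithm of (9) on and outside this circle, with all logarithms vanishing at infinity. For $f(a)=\ln(1-a/w)$, it says that $S_f-\ln(1+R)$ is independent of $\beta$.

Any $f$ analytic on the closed disc obeys $f(a)-f(0)=-\frac1{2\pi i}\oint f'(w)\ln(1-a/w)\,dw$. Hence

$$S_f(\beta)=\text{const}-\frac1{2\pi i}\oint f'(w)\ln(1+R)\,dw . \tag{10}$$

The last term is at most $(4\rho)^{-N}\max|f'|$ in modulus, and $\Delta_f$ is at most twice as large. By (6), for every $\rho\ge1$ such that $H$ is analytic in $a$ on the disc, the ramp $A_N$ satisfies

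$$\boxed{\;|M(\phi)|\le2T\,(4\rho)^{-N}\max_{|a-1/2|\le\rho,\ \theta}|\partial_aH|\;} \tag{11}$$

If $H$ is a polynomial of degree at most $N$ in $a$, we let $\rho\to\infty$ and obtain $M\equiv0$. Thus **$A_N$ has degree $N$**.

As an example, take a quartic trap whose centre is shaken along any periodic path, $V(x-a\,\xi(\theta))$. The force is cubic in $a$. The ramp $A_3$ therefore removes the leading momentum shift at every position and for every phase.

*No shorter ramp exists.* Take any $N$-cycle ramp, and let $c_l=\int_0^1S_l\,d\beta$. Then $\sum_ja_j^l=\beta+c_l+\Delta_l(\beta)$. With $G(z)=\exp(-\sum_lc_lz^l/l)$, we obtain the identity of formal power series

$$\sum_lQ_l(\beta)z^l\equiv G(z)(1-z)^\beta=\prod_{j=0}^{N-1}(1-a_jz)\;\exp\Big(\sum_{l\ge1}\frac{\Delta_l(\beta)z^l}{l}\Big). \tag{12}$$

The first equality defines $Q_l$. It is a polynomial in $\beta$ of degree $l$, with leading coefficient $(-1)^l/l!$, and it obeys $Q_l(\beta+1)=Q_l(\beta)-Q_{l-1}(\beta)$.

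Suppose the ramp has degree $N$ and $\tau<NT$. Then $a_{N-1}(\beta)=1$ on an interval of $\beta$. Divide (12) by $1-z$ and compare coefficients of $z^N$. This gives $Q_N(\beta-1)=0$ almost everywhere on that interval, which is impossible.

Hence **the least duration of a ramp of degree $N$ is exactly $NT$**. The argument covers non-monotone, discontinuous and overshooting ramps.

## 3. Homogeneous systems: ramped shaking of optical lattices

We now take $H=-J\cos p-f(t)x$, and let $q(t)=\int_0^tf\,dt'$. The Heisenberg equations give $p(t)=p+q(t)$ and

$$x(t)-x(0)=J\,\mathrm{Im}\,[e^{ip}Z(t)],\qquad Z(t)=\int_0^te^{iq(t')}dt'. \tag{13}$$

This is exact for every initial state and every ratio $J/\omega$. We take $F_0=(n+\delta)\omega$ with $|\delta|\le\frac12$.

Suppose first that the force is ramped, $f=F_0+a(t)F\sin\theta$, with $a$ increasing. After the ramp, $q=F_0t+\kappa-F_\omega\cos\theta$, where $\kappa=F_\omega\int\cos(\omega t+\phi)\,da(t)$. The slow Fourier component of the velocity is then

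$$v=J\mathcal J_n(F_\omega)\sin(p+\delta\omega t+\Phi),\qquad \Phi=\kappa-n(\phi+\pi/2). \tag{14}$$

A sudden start recovers (1). The term $-n(\phi+\pi/2)$ measures the phase of the drive against the Bloch oscillation, and is the same for all protocols. The term $\kappa$ is a linear memory, which every $A_N$ cancels.

Setting $\kappa=0$ does not erase the phase, however, because $Z$ is nonlinear in the drive. To isolate what remains, we ramp the *velocity* of the lattice, as one does by modulating the frequency of a lattice beam:

$$q(t)=F_0t+a(t)\,\alpha(\theta),\qquad|\alpha|\le F_\omega .$$

Here $\alpha$ is any bounded periodic waveform, and $\alpha=-F_\omega\cos\theta$ is the case of [6]. Now $\kappa=0$ for every ramp. Let

$$h(a,\theta)=e^{in\theta+ia\alpha(\theta)}=\sum_mh_m(a)e^{im\theta},\qquad K_\delta=\sum_{m\ne0}\frac{h_m(a)e^{im\theta}}{i(m+\delta)\omega}.$$

For a continuous increasing ramp, differentiating $e^{i\delta\omega t}K_\delta$ and integrating back gives, for $t\ge\tau$,

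$$Z=e^{-in\phi}\Big[\int_0^te^{i\delta\omega t'}h_0(a(t'))\,dt'+e^{i\delta\omega t}K_\delta(1,\theta)-K_\delta(0,\phi)-M_\delta(\phi)\Big], \tag{15}$$

where $M_\delta=\int e^{i\delta\omega t}\,\partial_aK_\delta\,da(t)$.

The first term is the directed motion or the SBO. The second is the micromotion. The third, with its prefactor, is independent of $\phi$. The last is a permanent phase-dependent displacement, whose largest value over $p$ is $J|M_\delta|$.

At resonance, (15) is just (2) with $h$ in place of $H$, and it holds for every ramp. So $M_0=M$ is here the exact memory, not merely its leading term.

On the disc in (11) we have $|\partial_ah|\le F_\omega e^{F_\omega\rho}$. Choosing $\rho=N/F_\omega$, we find for the ramp $A_N$ with $N\ge F_\omega$

$$|M(\phi)|\le2TF_\omega\Big(\frac{eF_\omega}{4N}\Big)^N . \tag{16}$$

This holds for all waveforms, phases and resonance orders. Any other single band, in any dimension, is a commuting sum of such terms, and at resonance (16) applies to each.

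For SBOs, Parseval's identity gives $\sum_m|\partial_ah_m|^2\le F_\omega^2$. By the Cauchy–Schwarz inequality,

$$|\partial_aK_0|\le\frac{\pi F_\omega}{\sqrt3\,\omega},\qquad|\partial_a(K_\delta-K_0)|\le\frac{2\pi^2|\delta|F_\omega}{\sqrt{45}\,\omega}.$$

Since $|e^{i\delta\omega t}-1|\le2\pi N|\delta|$ during the ramp, we obtain

$$|M_\delta-M|\le3|\delta|NF_\omega T . \tag{17}$$

Section 4 removes this detuning correction order by order.

*The rate in (16) is optimal.* Take any $N$-cycle ramp with $|a|\le1$. Let $D=N+r$ with $r\ge1$, and put $\eta=\max_{l\le D}\int_0^1|\Delta_l|\,d\beta$. We first show that

$$\eta\ge\frac{1}{D\,D!}\Big(\frac r{16}\Big)^D . \tag{18}$$

We use Pólya's inequality [19]: a monic real polynomial of degree $D$ has supremum at least $2(\lambda/4)^D$ in modulus on any real set of measure $\lambda$.

If $2D\eta>1$, then (18) follows from $D!\ge(D/e)^D$. Otherwise, Markov's inequality gives a set $\Omega\subset[0,1]$, of measure at least $\frac12$, on which $|\Delta_l|\le2D\eta$ for all $l\le D$.

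On $\Omega$, the coefficients of $z,\dots,z^D$ in the exponential in (12) are bounded by those of $(1-z)^{-2D\eta}$, and hence by $2D\eta$. The product in (12) has degree at most $N$, and the moduli of its coefficients sum to at most $2^N$. Thus $|Q_l|\le2^{N+1}D\eta$ on $\Omega$ for $N<l\le D$.

The difference equation for $Q_l$ gives

$$Q_D(\beta+j)=\sum_{i=0}^j(-1)^i\binom ji Q_{D-i}(\beta).$$

So $|Q_D|\le2^DD\eta$ on $\Omega+\{0,\dots,r-1\}$, a set of measure at least $r/2$. Pólya's inequality yields $2^DD\eta\ge2(r/8)^D/D!$, which proves (18).

Now fix $n$ and $F_\omega>0$, on which the $O(N)$ terms below may depend. Let $\epsilon$ be the supremum of $|M|/T$ over phases and over waveforms with $|\alpha|\le F_\omega$.

Choose $\phi=0$. Let $\alpha(2\pi\beta)$ equal $y$ on a set $E\subset[0,1]$ and vanish elsewhere. By (6),

$$\Big|\sum_{l\ge1}\frac{(iy)^l}{l!}\int_Ee^{2\pi in\beta}\Delta_l\,d\beta\Big|\le\epsilon\qquad(|y|\le F_\omega).$$

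Since $|\Delta_l|\le2N+2$, the terms with $l>2N$ total at most $e^{O(N)}N^{-2N}$. The remaining polynomial is controlled by Bernstein's growth inequality: a polynomial of degree $k$ bounded by 1 on $[-1,1]$ has coefficients at most $(1+\sqrt2)^k$.

For each $l$, some set $E$ makes the integral at least $\frac14\int|\Delta_l|\,d\beta$ in modulus. Hence, for $D\le2N$,

$$\eta\le e^{O(N)}D!\,(\epsilon+N^{-2N}).$$

Combining this with (18) for $r=\lceil N/\ln N\rceil$ gives

$$\epsilon+N^{-2N}\ge\exp[-N\ln N-N\ln\ln N-O(N)].$$

The term $N^{-2N}$ is negligible. Let $\epsilon_N$ be the infimum of $\epsilon$ over all $N$-cycle ramps with $|a|\le1$. Together with (16), we have proved

$$\boxed{\;N\ln N-O(N)\;\le\;\ln\frac1{\epsilon_N}\;\le\;N\ln N+N\ln\ln N+O(N)\;} \tag{19}$$

The least number of cycles needed for accuracy $\epsilon$ is therefore asymptotic to $\ln(1/\epsilon)/\ln\ln(1/\epsilon)$, and $A_N$ achieves it.

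*A purely sinusoidal drive.* One might hope to do much better by tailoring a continuous increasing ramp to $\alpha=-y\cos\theta$, with $|y|\le F_\omega$ and $n=0$. By (4), the $e^{i\phi}$ harmonic of $M$ is $-\omega^{-1}\int e^{i\omega t}\,d\mathcal J_1(ya(t))$. For odd $l$, its coefficient of $y^l$ has modulus at least $2^{-l}|I_l|/(\omega\,l!)$, where $I_l=\int e^{i\omega t}\,d(a^l)$.

Let $g_c(a)$ be the product of $a^2-a(t_i)^2$ over the at most $2N$ sign changes $t_i$ of $\cos\omega t$ during the ramp. Define $g_s$ likewise for $\sin\omega t$. Both are bounded by 1 on $[0,1]$, and neither integrand on the left below changes sign. Thus

$$\Big|\int g_c\cos\omega t\,da\Big|+\Big|\int g_s\sin\omega t\,da\Big|\ge\int_0^1|g_cg_s|\,da\ge e^{-O(N)},$$

where the last step is again Pólya's inequality. The coefficients of $g_c$ and $g_s$ are at most $4^N$, so $|I_l|\ge e^{-O(N)}$ for some odd $l\le4N+1$. Truncating in $y$ at degree $5N$ and extracting coefficients as before gives

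$$\sup_{y,\phi}|M|/T\ge\exp[-4N\ln N-O(N)]. \tag{20}$$

Tailoring to the sinusoid can therefore save at most a factor of four in the asymptotic number of cycles.

Finally, the amplitude-modulated lattice of [4] has hopping $J(1+a\gamma\sin\theta)$, which is linear in $a$. At resonance, the single-cycle ramp $A_1$ erases its memory exactly. The phase in its group velocity is of the type $-n\phi$ in (14), which no ramp affects.

## 4. Interacting systems: higher orders in $1/\omega$

When the Hamiltonians at different times do not commute, $M$ is only the first term in (3). We now cancel the later terms as well.

Let $H(a,\theta)$ have degree at most $d$ in $a$, and harmonics $|m|\le b$ in $\theta$. This includes $H_0+aV\sin\theta$ for any interacting $H_0$.

It also includes the tilted Hubbard model with a ramped force, once the resonant part $n\omega$ of the tilt is gauged away. The hopping then carries phases $e^{\pm in\theta}$, the constant $n\phi$ is absorbed in the initial state, and the detuning remains as a static term. We expand in $T$ with the coefficients of $H$ fixed. For the Hubbard model this is a joint expansion in $JT$, $UT$, $\delta$ and $F_\omega$.

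At constant amplitude, the high-frequency expansion [10,20] gives, as formal series,

$$U(t,t')=Y(a,\omega t+\phi)\,e^{-iH_F(a)(t-t')}\,Y(a,\omega t'+\phi)^{-1}.$$

Here $H_F$ is independent of $\phi$, and $Y=e^{-iK+O(T^2)}$. The coefficient of $T^l$ in $Y$ is built from $l$ Fourier components of $H$.

Use an $N$-cycle shape $\sigma$ to pass between arbitrary amplitudes, $a=a_-+(a_+-a_-)\sigma$, and set

$$W_\sigma(a_-,a_+,\phi)=Y(a_+,\phi)^{-1}U(NT,0)\,Y(a_-,\phi)=1+\sum_{l\ge1}T^lW_l . \tag{21}$$

By the Dyson series, $W_l$ has total degree at most $ld$ in $a_\pm$, and harmonics $|m|\le lb$ in $\phi$.

We say that $\sigma$ has *order* $\nu$ if $W_1,\dots,W_\nu$ are independent of $\phi$ for all $a_\pm$ and all such $H$. Every shape has order zero. We raise the order by concatenation, as in dynamical decoupling [21], using Prouhet's equal sums of powers [22].

Suppose $\sigma$ has order $\nu-1$. Put $B=\nu b+1$ and $L=B^{\nu d+1}$. For $0\le j<L$, let $\lambda_j\in\{0,\dots,B-1\}$ be the sum of the base-$B$ digits of $j$, reduced modulo $B$.

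Divide the interval from $a_-$ to $a_+$ into $L$ equal steps. Make step $j$ with a copy of $\sigma$ starting at time $[j(N+1)+\lambda_j/B]\,T$. Hold the amplitude constant between copies. The copies do not overlap, and the new shape lasts $L(N+1)$ cycles.

The new $W$ is an ordered product of two kinds of factor. The copies contribute factors $W_\sigma$ at phases $\phi+2\pi\lambda_j/B$. The pauses contribute exponentials of $H_F$, which are independent of $\phi$. All factors are $1+O(T)$, and all are independent of $\phi$ through order $T^{\nu-1}$.

The $\phi$-dependent part at order $T^\nu$ is therefore simply the sum of the contributions of the copies,

$$\sum_{0<|m|\le\nu b}e^{im\phi}\sum_{j=0}^{L-1}w_m(j)\,\zeta_m^{\lambda_j},\qquad\zeta_m=e^{2\pi im/B}\ne1 .$$

The endpoints of step $j$ are affine in $j$. So $w_m(j)$ is an operator-valued polynomial in $j$ of degree at most $\nu d$. But

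$$\sum_{j=0}^{L-1}\zeta_m^{\lambda_j}e^{jz}=\prod_{i=0}^{\nu d}\ \sum_{c=0}^{B-1}\zeta_m^{\,c}\,e^{cB^iz}=O(z^{\nu d+1}), \tag{22}$$

because each factor vanishes at $z=0$. Comparing powers of $z$ shows that every inner sum over $j$ is zero. The new shape thus has order $\nu$.

Starting from a smooth increasing one-cycle shape, we obtain for every $\nu$ a smooth non-decreasing ramp of $N_\nu$ cycles, depending only on $\nu,d,b$, such that

$$\boxed{\;U(N_\nu T,0)=Y(1,\phi)\;W\;Y(0,\phi)^{-1}+O(T^{\nu+1}),\qquad W\text{ independent of }\phi\;} \tag{23}$$

Here $W$ and the exponent of $Y$ are truncated at order $\nu$. At fixed $d$ and $b$, $\ln N_\nu=O(\nu^2\ln\nu)$.

For bounded $H$ the remainder is a norm bound, since the Dyson series converges over a fixed number of cycles. For spins or fermions with finite-range couplings, the remainder for a local observable is bounded by finitely nested commutators, so it is independent of system size. The cancellation is algebraic, and it also holds order by order for classical traps, with Poisson brackets in place of commutators.

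## 5. Conclusion

The phase correction (1) contains two different things. The part $-n(\phi+\pi/2)$ belongs to the resonance and survives any switch-on. The part $F_\omega\cos\phi$, like the momentum shift in a trap, is a memory of the switch-on. Removing this memory costs exactly one cycle for each power of the amplitude.

The same ramp $A_N$ serves traps and lattices, and it needs no knowledge of the phase, the waveform or the Hamiltonian. For a resonantly shaken band, its memory falls faster than exponentially, at the optimal rate (19).

The results assume a known driving period, and the exact lattice formulae refer to a single non-interacting band. Two questions remain open. For a purely sinusoidal drive, (16) and (20) fix the leading constant only within a factor of four. For interacting atoms, (23) proves that finitely many cycles suffice at each order, but our count is large and we do not claim that it is optimal.
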